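\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{On the Liouville property of the steady Navier-Stokes equations beyond the $L^{6/5}$ condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Chae, a steady Navier-Stokes flow $v$ in $\R^3$ that vanishes at infinity is zero if $\Delta v\in L^{6/5}$. We show that weak $L^{6/5}$ suffices, even with an additional factor $\sqrt{\log}$. Neither smallness nor a finite Dirichlet integral is assumed. We also prove a Liouville theorem for each fractional order of smoothness $0<\gamma<1$ of the vorticity. These theorems join Chae's condition to the recent $L^{15/8}$ vorticity criterion, and their decay exponents fill the interval between $3/2$ and $8/5$.

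\noindent{\bf keywords:} steady Navier-Stokes equations, Liouville theorem, head pressure
\end{abstract}

\section{Main theorems}
Our subject is the system
\begin{equation}\label{ns}
\left\{\begin{aligned}&(v\cdot\nabla)v=-\nabla p+\Delta v,\\ &\dv v=0\end{aligned}\right.
\end{equation}
on $\R^3$, for a smooth velocity $v$ and pressure $p$, with
\begin{equation}\label{inf}
\lim_{|x|\to\infty}v(x)=0.
\end{equation}
We write $\om=\curl v$. It is an open problem whether $\nabla v\in L^2(\R^3)$ forces $v=0$. The classical sufficient conditions are $v\in L^{9/2}$, due to Galdi \cite[Theorem X.9.5]{gal}, and $\Delta v\in L^{6/5}$, due to Chae \cite[Theorem 1.3]{cha} (see also \cite{cha14}). We extend the second in two directions, asking first for less decay and then for fewer derivatives. A short third subsection treats the Euler equations with a single signed perturbation, also considered in \cite{cha}.

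\subsection{The case of a condition on $\Delta v$}
Galdi's condition has logarithmic refinements \cite{cw,lee}, and there are criteria on the gradient of the head pressure \cite{ler,lee}. For the Laplacian of the velocity we prove the following.

\begin{theorem}\label{t1}
Let $v$ be a smooth solution of (\ref{ns})-(\ref{inf}). Suppose that
\begin{equation}\label{h1}
\big|\{|\Delta v|>\lambda\}\big|=O\Big(\lambda^{-\frac65}\big(\log\tfrac1\lambda\big)^{\frac35}\Big)\quad\mbox{as }\lambda\downarrow0.
\end{equation}
Then $v=0$. In particular, $v=0$ if $\Delta v\in L^{\frac65,\infty}(\R^3)$, or if
$$|\Delta v(x)|=O\big(|x|^{-\frac52}\sqrt{\log|x|}\big)\quad\mbox{as }|x|\to\infty .$$
\end{theorem}

\noindent{\em Remark 1.1 } The condition $\Delta v\in L^{6/5}$ gives $\nabla v\in L^2$ by the Sobolev inequality. The bound (\ref{h1}) does not: it is compatible with $|v|\sim|x|^{-1/2}\sqrt{\log|x|}$ and $|\om|\sim|x|^{-3/2}\sqrt{\log|x|}$. Finiteness of the Dirichlet integral has to be deduced from the equations.

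\subsection{The case of a condition on the increments of $\om$}
Galdi's theorem covers $\om\in L^{9/5}$, and Kozono, Terasawa and Wakasugi \cite{ktw} treated $\om=o(|x|^{-5/3})$. Wu \cite{wu} went beyond this scale, to $\om\in L^{s,\infty}$ with $9/5\le s\le1.87$. The best results of this kind known to us are $\om=o(|x|^{-8/5})$, by Lee \cite{lee}, and $\om\in L^{15/8,q}$ with $q<\infty$, by Zhang \cite{zha}. They correspond to the corner $\gamma=0$, $s=r=15/8$ of the next theorem.

\begin{theorem}\label{t2}
Let $\frac{15}8\le s\le2$ and $0\le\gamma<1$, and define $r\in(\frac65,\frac{15}8]$ by
\begin{equation}\label{rel}
\frac1r+\frac{3-\gamma}{2s}=\frac43 .
\end{equation}
Let $v$ be a smooth solution of (\ref{ns})-(\ref{inf}) such that
\begin{equation}\label{h2}
\lim_{\lambda\downarrow0}\lambda^s\big|\{|\om|>\lambda\}\big|=0
\quad\mbox{and}\quad
\sup_{z\in\R^3}\frac{\|\om(\cdot+z)-\om\|_{L^{r,\infty}}}{(1+|z|)^\gamma}<\infty .
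\end{equation}
Then $v=0$.
\end{theorem}

Along one curve of exponents a single hypothesis is enough.

\begin{theorem}\label{t3}
Let $0<\gamma<1$ and
$$r_\gamma=\frac{3(5-\gamma)}{8+3\gamma-\gamma^2}.$$
Let $v$ be a smooth solution of (\ref{ns})-(\ref{inf}) such that
\begin{equation}\label{h3}
\sup_{|z|\le\ell}\|\om(\cdot+z)-\om\|_{L^{r_\gamma}}=o(\ell^\gamma)\quad\mbox{as }\ell\to\infty .
\end{equation}
Then $v=0$. In particular, this holds if $\om\in\dot W^{\gamma,r_\gamma}(\R^3)$, or if $\om\in\dot B^\gamma_{r_\gamma,q}(\R^3)$ for some $q<\infty$.
\end{theorem}

\noindent{\em Remark 1.2 } We have $r_0=15/8$ and $r_1=6/5$, so the two ends of this scale are the conditions of Zhang and of Chae. To our knowledge all the intermediate cases are new.

\medskip
\noindent{\em Remark 1.3 } Suppose that for large $|x|$ and $|z|\le|x|/2$,
\begin{equation}\label{pt}
|\om(x)|\le\frac C{|x|^{\alpha}},\qquad
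|\om(x+z)-\om(x)|\le\frac{C|z|^\gamma}{|x|^{\alpha+\gamma}},\qquad
\alpha>\frac{8-2\gamma}{5-\gamma}.
\end{equation}
The last inequality says that $(\alpha+\gamma)r_\gamma>3$. Integrating separately over $|x|<2\ell$ and $|x|>2\ell$ gives (\ref{h3}), so $v=0$. Thus every rate $\alpha>3/2$ is admissible with some H\"older exponent $\gamma<1$, and $\alpha=8/5$ is admissible with every $\gamma>0$. For $\alpha$ near its lower bound, the function $|x|^{-\alpha}+|x|^{-\alpha-\gamma}\sin|x|$ obeys (\ref{pt}), although it is not in $L^{15/8,\infty}$ at infinity and its gradient violates the bound in (\ref{h1}).

\medskip
\noindent{\em Remark 1.4 } We do not settle the problem under $\nabla v\in L^2$ alone, nor under $\om\in L^{15/8,\infty}$ alone. The remark after the proof of Theorem \ref{t2} shows the gap that remains.

\subsection{The case of a single signed perturbation}
Let $N\ge2$ and let $\Phi:\R^N\to\R^N$ be continuous. Assume that $\Phi(v)\cdot v$ has one sign and vanishes only at $v=0$. Consider
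\begin{equation}\label{eu}
(v\cdot\nabla)v=-\nabla p+\Phi(v),\qquad\dv v=0\qquad\mbox{in }\R^N .
\end{equation}
Theorem 1.1 of \cite{cha} gives $v=0$ when $v\in L^q$ and $p\in L^{q/2}$ with $\frac{3N}{N-1}\le q<\infty$. An elementary change of multiplier extends this to the full range of exponents.

\begin{theorem}\label{t4}
Let $(v,p)$ be a $C^1$ solution of (\ref{eu}) with $v\in L^q(\R^N)$ and $p\in L^{r}(\R^N)$, for some $1\le q<\infty$ and $0<r<\infty$. Then $v=0$.
\end{theorem}

\section{Proof of the Main Theorems}
We denote by $f^*$ the decreasing rearrangement of $|f|$, by $M$ the Hardy-Littlewood maximal operator, and by $T$ any double Riesz transform. We set $M_3f=(M|f|^3)^{1/3}$ and $If=|x|^{-2}*|f|$. The classical inequalities (\cite{bs,one})
\begin{align*}
(Mf)^*(m)+(Tf)^*(m)&\le \frac Cm\int_0^mf^*\,d\tau+C\int_m^\infty f^*\,\frac{d\tau}\tau,\\
(If)^*(m)&\le\frac C{m^{2/3}}\int_0^mf^*\,d\tau+C\int_m^\infty f^*\,\frac{d\tau}{\tau^{2/3}}
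\end{align*}
give the following rule.
\begin{itemize}
\item[(R)] Let $f$ be bounded, with $f^*(m)=O(m^{-a}(\log m)^b)$ as $m\to\infty$, where $0<a<1$ and $b\ge0$. Then $Mf$ and $Tf$ obey the same bound, and so does $M_3f$ if $a<\frac13$. If $a>\frac13$, then $If$ obeys it with $a-\frac13$ in place of $a$. All this remains true with $o$ in place of $O$.
\end{itemize}
We fix a radial $\eta\in C_0^\infty(\R^3)$, positive in $B_1$ and zero elsewhere, with $\int\eta=1$. We put $\eta_\rho=\rho^{-3}\eta(\cdot/\rho)$.

A solution of (\ref{ns})-(\ref{inf}) is bounded. Interior estimates for the equation $\Delta^2v=-\curl\curl\dv(v\otimes v)$ show that all its derivatives are bounded, and by interpolation they tend to zero at infinity. If $\om\in L^{5/2}$, then $v$ equals the Biot-Savart integral of $\om$, by the Liouville theorem for harmonic functions. In that case $|v|\le CI\om$, and $\nabla v$ is a combination of double Riesz transforms of $\om$. Constants may depend on $v$, except in Lemma \ref{l2}.

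The first lemma rests on testing with functions of the head pressure, as in \cite{cha,cw,cha25}. We combine this with a maximal function version of Glaeser's inequality \cite{gla} for nonnegative functions.

\begin{lemma}\label{l1}
Let $v\in L^8(\R^3)$ be a smooth solution of (\ref{ns})-(\ref{inf}), and set
$$\Lambda(m)=\int_0^m\Big\{(M_3v)^*(M\nabla\om)^*+\om^*(M\nabla v)^*\Big\}\,d\tau .$$
Then, for all $\lambda>0$,
\begin{equation}\label{key}
\int_{\R^3}|\om|^2\log_+\frac{|\om|}\lambda\,dx\le C\Lambda(C\lambda^{-16}).
\end{equation}
In particular, $v=0$ if $\Lambda(m)=o(\log m)$ as $m\to\infty$.
\end{lemma}

\noindent{\bf Proof } Let $P=\sum R_jR_k(v_jv_k)\in L^4$. The field $\nabla(p-P)$ is harmonic, so it equals $\eta*\nabla p-\nabla\eta*P$, which tends to zero at infinity. Hence we may assume $p=P$. The function $H=-p-\frac12|v|^2$ is then Lipschitz and belongs to $L^4$, so it tends to zero at infinity. From (\ref{ns}) we have $\nabla H=\om\times v+\curl\om$, and therefore
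\begin{equation}\label{H}
\Delta H=\dv(\om\times v),\qquad -\Delta H+v\cdot\nabla H=|\om|^2 .
\end{equation}
The maximum principle gives $H\ge0$.

Fix $x$ with $\om(x)\neq0$ and let $\rho=c|\om(x)|$. For a small $c>0$ independent of $x$, we have $|\om|\ge\frac12|\om(x)|$ on $B_\rho(x)$ and $\rho\|v\|_{L^\infty}\le1$. Comparing $H(y)$ on this ball with $\frac1{32}|\om(x)|^2(\rho^2-|y-x|^2)$, we find
\begin{equation}\label{low}
H\ge c_1|\om|^4\quad\mbox{on }\R^3,\qquad c_1>0 .
\end{equation}

Next we claim that
\begin{equation}\label{gl}
|\nabla H|^2\le CHg,\qquad g:=M_3v\,M\nabla\om+|\om|\,M\nabla v .
\end{equation}
The Sobolev-Poincar\'e inequality and a telescoping sum over dyadic balls give, for smooth $f$,
$$\Big(\rho^{-3}\int_{B_\rho(x)}|f-f(x)|^{\frac32}\,dy\Big)^{\frac23}\le C\rho\,M\nabla f(x).$$
Let $F=\om\times v$. Since $|F-F(x)|\le|\om-\om(x)||v|+|\om(x)||v-v(x)|$, H\"older's inequality yields
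$$\rho^{-3}\int_{B_\rho(x)}|F-F(x)|\,dy\le C\rho\,g(x).$$
Put $\zeta(y)=\int_{|y|}^\infty\tau\eta(\tau)d\tau$ and $\zeta_\rho=\rho^{-3}\zeta(\cdot/\rho)$, so that $\partial_\rho\eta_\rho=\rho\Delta\zeta_\rho$. Using $\Delta H=\dv(F-F(x))$ we obtain
$$|\partial_\rho(\eta_\rho*\nabla^jH)(x)|\le C\rho^{1-j}g(x),\qquad j=0,1.$$
We integrate this in $\rho$. Since $H\ge0$ and $|\nabla\eta_\rho|\le C\rho^{-1}\eta_{2\rho}$,
$$|\nabla H(x)|\le\frac C\rho(\eta_{2\rho}*H)(x)+C\rho g(x)\le\frac C\rho H(x)+C\rho g(x).$$
Minimizing over $\rho>0$ proves (\ref{gl}).

Now multiply the second equation of (\ref{H}) by $\log_+(H/\varepsilon)$, which is Lipschitz and has compact support. The transport term integrates to zero. By (\ref{gl}) and the Hardy-Littlewood rearrangement inequality,
$$\int_{\R^3}|\om|^2\log_+\frac H\varepsilon\,dx=\int_{\{H>\varepsilon\}}\frac{|\nabla H|^2}H\,dx\le C\int_{\{H>\varepsilon\}}g\,dx\le C\Lambda(C\varepsilon^{-4}).$$
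Taking $\varepsilon=c_1\lambda^4$ and using (\ref{low}), we get (\ref{key}).

If $\Lambda(m)=o(\log m)$, divide (\ref{key}) by $\log\frac1\lambda$ and let $\lambda\downarrow0$. Fatou's lemma gives $\om=0$. Then $v$ is harmonic, and $v=0$ by (\ref{inf}). $\square$

\bigskip
\noindent{\bf Proof of Theorem \ref{t1} } By (\ref{h1}) we have $(\Delta v)^*(m)=O(m^{-5/6}\sqrt{\log m})$. In particular $\Delta v\in L^{5/4}\cap L^\infty$, and $v$ is the Newtonian potential of $-\Delta v$. Rule (R) shows that $v\in L^8$ and $\om\in L^{5/2}$, and that for $m\ge2$
\begin{equation}\label{b1}
(M\nabla\om)^*(m)\le C\frac{\sqrt{\log m}}{m^{5/6}},\qquad
\om^*(m)+(M\nabla v)^*(m)\le C\frac{\sqrt{\log m}}{m^{1/2}}.
\end{equation}
Define
$$\mu(\tau)=\tau^{\frac16}(M_3v)^*(\tau)+\tau^{\frac12}\om^*(\tau),\qquad
d(k)=1+\int_0^{e^k}\om^*(\tau)^2\,d\tau\quad(k\ge1).$$
By (\ref{b1}) we have $d(k)\le Ck^2$. By (\ref{b1}) and the Cauchy-Schwarz inequality,
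\begin{equation}\label{b2}
\Lambda(m)\le\Lambda(m_0)+C\log m\,\Big(\int_{m_0}^m\mu^2\,\frac{d\tau}\tau\Big)^{\frac12},\qquad2\le m_0\le m .
\end{equation}

We split $\om=\om_1+\om_2$, where $\om_1$ is the restriction of $\om$ to $\{|\om|>\om^*(e^{2k})\}$. Then
$$\|\om_1\|_{L^2}^2\le d(2k),\qquad\|\om_2\|_{L^{5/2}}\le C\sqrt k\,e^{-k/5}.$$
The operator $M_3I$ maps $L^2$ into $L^{6,2}$ and $L^{5/2}$ into $L^{15}$. Since $|v|\le C(I\om_1+I\om_2)$, it follows that
\begin{equation}\label{b3}
\int_2^{e^k}\mu^2\,\frac{d\tau}\tau\le Cd(2k)+Cke^{-\frac{2k}5}\int_2^{e^k}\tau^{\frac15}\,\frac{d\tau}\tau\le Cd(2k).
\end{equation}
With (\ref{b2}) this gives $\Lambda(e^k)\le Ck\sqrt{d(2k)}$. We apply (\ref{key}) with $\lambda=e^{-2k}$. For all large $k$,
$$d(k)\le2+\int_{\{|\om|>e^{-k}\}}|\om|^2dx\le2+\frac Ck\Lambda(e^{33k})\le C_0\sqrt{d(66k)},$$
where $C_0\ge1$ is independent of $k$. Iterating $j$ times, we obtain
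$$d(k)\le C_0^2\,d(66^jk)^{2^{-j}}\le C_0^2\big(C\,66^{2j}k^2\big)^{2^{-j}}\to C_0^2\quad\mbox{as }j\to\infty .$$
Thus $d$ is bounded, and $\int_2^\infty\mu^2\,d\tau/\tau<\infty$ by (\ref{b3}). Divide (\ref{b2}) by $\log m$, let $m\to\infty$, and then let $m_0\to\infty$. This shows $\Lambda(m)=o(\log m)$, and Lemma \ref{l1} gives $v=0$. $\square$

\bigskip
For Theorem \ref{t2} we need a bound on $\nabla\om$. We view the steady flow as a time dependent one, in frames carried by the averaged velocity. This device is due to Vasseur \cite{vas}, and was applied to the vorticity by Vasseur and Yang \cite{vy}. The local estimate needed here has two special features: it assumes only $L^{9/5}$ control of the gradient, and it is linear in the oscillation of the gradient. Its proof borrows the subtraction of a harmonic gradient from Wolf \cite{wol}, the absorption of the cubic term by iteration from Guevara and Phuc \cite{gp}, and the use of a convex function of the vorticity from Constantin \cite{con}.

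We write $Q_\rho=(-\rho^2,0)\times B_\rho$, and $H^{-1}(B_\rho)$ for the dual of $H^1_0(B_\rho)$.

\begin{lemma}\label{l2}
Let $u(t,y)$ be smooth and divergence free on $\overline{Q_5}$, and let $\xi=\curl u$. Suppose that
$$\partial_t\xi-\Delta\xi+\curl(\xi\times u)=0,\qquad\int_{B_5}u(t,y)\,dy=0,\qquad\|\nabla u\|_{L^{9/5}(Q_5)}\le1 .$$
Set $\sigma(t)=\inf_{A\in\R^{3\times3}}\|\nabla u(t)-A\|_{L^{6/5}(B_5)}$ and $G=\int_{-25}^0\sigma\,dt$. Then, with an absolute constant $C$,
$$\big|\{(t,y)\in Q_1:|\nabla\xi|>\kappa\}\big|\le C\,\frac{G^2}{\kappa^2}\qquad\mbox{for }0<\kappa\le1 .$$
\end{lemma}

\noindent{\bf Proof } Let $n(t)=1+\|\nabla u(t)\|_{L^{9/5}(B_5)}$. Then $\|n\|_{L^{9/5}}\le C$ and $\|u(t)\|_{L^{9/2}(B_5)}\le Cn(t)$. The symbol $C_\delta$ stands for $C\delta^{-\nu}$, with absolute constants $C,\nu$ that may change from line to line.

\medskip
\noindent{\em Step 1: a decomposition of $u$.} Let $R\in\{4,5\}$, and let $\Omega:[-R^2,0]\to\R^3$ be smooth with $|\Omega|\le C$. The field $\theta=\xi-\Omega$ is the curl of $\tilde u=u-\frac12\Omega\times y$, and it satisfies
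\begin{equation}\label{th}
\partial_t\theta-\Delta\theta+\curl(\theta\times u)=f:=(\Omega\cdot\nabla)u-\Omega' .
\end{equation}
For $2\le\rho\le R$ put
$$e_\rho(t)=\min_{h\in H^1(B_\rho)}\|\tilde u(t)-\nabla h\|_{L^2(B_\rho)} .$$
This is nondecreasing in $\rho$, and $e_\rho\le Cn$. The minimizer $h$ is harmonic, with $\|\nabla h\|_{L^2(B_\rho)}\le Cn$. In $B_\rho$ we write
$$u=w+V,\qquad w=\tilde u-\nabla h,\qquad V=\nabla h+\tfrac12\Omega\times y .$$
Then $V$ is harmonic, $\dv w=0$ and $\curl w=\theta$. Hence
\begin{equation}\label{lamb}
\theta\times w=\dv(w\otimes w)-\tfrac12\nabla|w|^2 .
\end{equation}
For $0<\delta\le1$, interior estimates give
\begin{equation}\label{dec}
\begin{aligned}
\|V\|_{C^1(B_{\rho-\delta})}+\|w\|_{L^{9/2}(B_{\rho-\delta})}&\le C_\delta\,n,\\
\|w\|_{H^1(B_{\rho-\delta})}&\le C_\delta\big(e_\rho+\|\theta\|_{L^2(B_\rho)}\big).
\end{aligned}
\end{equation}
We also have
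\begin{equation}\label{neg}
e_\rho\le C\|\theta\|_{H^{-1}(B_\rho)} .
\end{equation}
Indeed, $w$ is orthogonal to all gradients, so its extension by zero is divergence free in $\R^3$. Its Biot-Savart potential $W_0$ satisfies $\curl W_0=w$ and $\|W_0\|_{H^1(B_{2\rho})}\le Ce_\rho$. Outside $B_\rho$ we have $W_0=\nabla\phi$. Extend $\phi$ to $B_\rho$ with $\|\nabla\phi\|_{H^1(B_{2\rho})}\le Ce_\rho$, and let $W=W_0-\nabla\phi\in H^1_0(B_\rho)$. Then $e_\rho^2=\int w\cdot\tilde u=\int W\cdot\theta$, which proves (\ref{neg}).

\medskip
\noindent{\em Step 2: an energy estimate.} Define
$$E(\rho)=\sup_{-\rho^2<t<0}e_\rho(t)^2+\iint_{Q_\rho}|\theta|^2 .$$
Suppose that a function $a(t)$ satisfies, on $(-R^2,0)$,
\begin{equation}\label{ass}
e_R\le a,\qquad\|f\|_{H^{-1}(B_R)}\le a+Cne_2 .
\end{equation}
We claim that
\begin{equation}\label{en}
E(R-1)\le C\bar a^2,\qquad\bar a:=\int_{-R^2}^0a\,dt .
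\end{equation}

Let $R-1\le\rho<\rho'\le R$, $\delta=\frac12(\rho'-\rho)$ and $B=B_{\rho'-\delta}$. We use the decomposition of $u$ in $B_{\rho'}$, and abbreviate $e=e_{\rho'}$ and $b=e+\|\theta\|_{L^2(B_{\rho'})}$. Take a standard cut-off function $\varphi(t,y)$, equal to $1$ on $Q_\rho$, compactly supported in $B$ for each $t$, and zero near $t=-\rho'^2$. Set
$$J=(1-\Delta)^{-1},\qquad\psi=J(\varphi\theta)\quad\mbox{on }\R^3 .$$
From $\varphi\theta=\curl(\varphi w)-\nabla\varphi\times w$ we compute $\curl(\varphi\psi)=\varphi^2w+\chi$, where
$$\chi=\nabla\varphi\times\psi+\varphi J\big[\nabla(\nabla\varphi\cdot w)-\varphi w-\curl(\nabla\varphi\times w)\big].$$
The field $\chi$ is supported in $B$. By the Calder\'on-Zygmund inequality,
\begin{equation}\label{cz}
\|\psi\|_{W^{1,j}}+\|\chi\|_{W^{1,j}}\le C_\delta\|w\|_{L^j(B)},\qquad j=2,3.
\end{equation}
Equation (\ref{th}) and the identity $\Delta\psi=\psi-\varphi\theta$ give
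\begin{align*}
\frac12\frac d{dt}\|\psi\|_{H^1}^2+\int\varphi^2|\theta|^2
&=\int\theta\cdot\big[(\partial_t\varphi+\varphi+\Delta\varphi)\psi+2(\nabla\varphi\cdot\nabla)\psi\big]\\
&\quad+\int\varphi\psi\cdot f-\int(\varphi^2w+\chi)\cdot(\theta\times u)\\
&=:I_1+I_2-I_3 .
\end{align*}
By (\ref{cz}) and (\ref{ass}), $|I_1|\le C_\delta eb$ and $|I_2|\le C_\delta(ae+ne^2)$. Since $w\cdot(\theta\times w)=0$,
$$I_3=\int(\chi-\varphi^2V)\cdot(\theta\times w)+\int w\cdot\curl(V\times\chi).$$
We insert (\ref{lamb}) and integrate by parts. By (\ref{dec}) and (\ref{cz}), this gives $|I_3|\le C_\delta(\|w\|_{L^3(B)}^3+ne^2)$. Moreover,
$$\|w\|_{L^3(B)}^3\le\|w\|_{L^{9/2}(B)}\|w\|_{L^2(B)}^{\frac43}\|w\|_{L^6(B)}^{\frac23}\le C_\delta\,ne^{\frac43}b^{\frac23},$$
and $ne^2\le ne^{4/3}b^{2/3}$. For $t>-\rho^2$ we have $e_\rho\le C\|\psi\|_{H^1}$ by (\ref{neg}). Integration in time therefore gives
$$E(\rho)\le C_\delta\int_{-\rho'^2}^0\big(eb+ae+ne^{\frac43}b^{\frac23}\big)\,dt .$$

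Write $E'=E(\rho')$. On $(-\rho'^2,0)$ we have $\|e\|_{L^1}\le\bar a$ and $\|e\|_{L^\infty}^2+\|b\|_{L^2}^2\le CE'$. The integral of the last term is at most $\|n\|_{L^{9/5}}\|e\|_{L^{12}}^{4/3}\|b\|_{L^2}^{2/3}$. Interpolating the norms of $e$ and using Young's inequality, we obtain
$$E(\rho)\le C_\delta\Big(\bar a^{\frac12}E'^{\frac34}+\bar aE'^{\frac12}+\bar a^{\frac19}E'^{\frac{17}{18}}\Big)
\le\frac12E(\rho')+\frac{C\bar a^2}{(\rho'-\rho)^\nu}.$$
We iterate along the radii $\rho_j=R-\tau^j$, $j\ge0$, where $\tau<1$ and $\tau^\nu>\frac12$. As $E(R)$ is finite, (\ref{en}) follows.

\medskip
\noindent{\em Step 3: the choice of $\Omega$.} First take $R=5$ and $\Omega=0$, so that $f=0$ and (\ref{ass}) holds with $a=Cn$. Then (\ref{en}) gives $e_4\le C$ for $t>-16$. Consequently $|\int\eta\,\xi\,dy|=|\int\nabla\eta\times w\,dy|\le C$ for these $t$.

We may therefore take, from now on,
$$R=4,\qquad\Omega(t)=\int\eta\,\xi(t)\,dy .$$
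Then $\|\theta\|_{L^{6/5}(B_4)}\le C\sigma$. Since $L^{6/5}\subset H^{-1}$, (\ref{neg}) gives $e_4\le C\sigma$. Let $c(t)=\int\eta f\,dy$. The definition of $f$ shows that $\|f-c\|_{L^{6/5}(B_4)}\le C\sigma$. Since $\int\eta\,\theta\,dy=0$ for all $t$, equation (\ref{th}) gives
$$c=-\int\theta\,\Delta\eta-\int\nabla\eta\times(\theta\times u).$$
We use the decomposition of $u$ in $B_2$, together with $\theta=\curl w$ and (\ref{lamb}), and integrate by parts. This yields $|c|\le C(e_2+e_2^2+ne_2)\le Cne_2$. Thus (\ref{ass}) holds with $a=C\sigma$, and
\begin{equation}\label{E3}
E(3)\le CG^2 .
\end{equation}

\medskip
\noindent{\em Step 4: the gradient of $\theta$.} We now use the decomposition of $u$ in $B_3$, and write $f=(\Omega\cdot\nabla)w+f_0$. The field $f_0=(\Omega\cdot\nabla)V-\Omega'$ is harmonic, so
$$\|f_0\|_{L^\infty(B_2)}\le C\|f_0\|_{H^{-1}(B_3)}\le C(\sigma+ne_3).$$
By (\ref{dec}) and (\ref{E3}),
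\begin{equation}\label{s4}
\iint_{Q_2}\big(|\theta|^2+|w|^2+|\nabla w|^2\big)\le CG^2,\qquad\int_{-4}^0\|f_0\|_{L^\infty(B_2)}\,dt\le CG .
\end{equation}
The convex function $\Psi(\theta)=\sqrt{1+|\theta|^2}-1$ is comparable to $\min\{|\theta|,|\theta|^2\}$. It satisfies $|\Psi'|\le\min\{1,|\theta|\}$, and its Hessian is at least $\frac13$ times the identity for $|\theta|\le1$. Let $0\le\varphi\le1$ be a cut-off function equal to $1$ on $Q_1$ and zero near the parabolic boundary of $Q_2$. Put $Y(t)=\int\varphi^3\Psi(\theta)\,dy$.

Equation (\ref{th}) reads $\partial_t\theta+(u\cdot\nabla)\theta-\Delta\theta=(\theta\cdot\nabla)u+f$. Testing it with $\varphi^3\Psi'(\theta)$ and inserting $u=w+V$, we get
\begin{align*}
Y'+\frac13\int_{\{|\theta|\le1\}}\varphi^3|\nabla\theta|^2
&\le C\int_{B_2}\big(|\theta|^2+|w|^2+|\nabla w|^2\big)\\
&\quad+Cn\int\varphi^2\Psi(\theta)+C\|f_0\|_{L^\infty(B_2)}Y^{\frac12}.
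\end{align*}
Here $\int\varphi^2\Psi\le Y^{2/3}(\int_{B_2}|\theta|^2)^{1/3}$. Let $\bar Y=\sup Y$. Integrating in time, with (\ref{s4}) and $\|n\|_{L^{3/2}}\le C$, we find
$$\bar Y+\iint_{Q_1\cap\{|\theta|\le1\}}|\nabla\theta|^2\le C\big(G^2+G^{\frac23}\bar Y^{\frac23}+G\bar Y^{\frac12}\big).$$
By Young's inequality the left side is at most $CG^2$. Also $|Q_1\cap\{|\theta|>1\}|\le CG^2$ by (\ref{s4}). Since $\nabla\theta=\nabla\xi$ and $\kappa\le1$, Chebyshev's inequality completes the proof. $\square$

\bigskip
\noindent{\bf Proof of Theorem \ref{t2} } The first condition in (\ref{h2}) says that $\om^*(m)=o(m^{-1/s})$. In particular $\om\in L^{5/2}$. By the Biot-Savart law and (R), we have $v\in L^8$, $\nabla v\in L^{s,\infty}$, and
\begin{equation}\label{c1}
(M\nabla v)^*(m)=o(m^{-\frac1s}),\qquad(M_3v)^*(m)=o(m^{\frac13-\frac1s}).
\end{equation}
Riesz transforms commute with translations and are bounded on $L^{r,\infty}$. Hence the second condition in (\ref{h2}) gives
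\begin{equation}\label{c2}
\|\nabla v(\cdot+z)-\nabla v\|_{L^{r,\infty}}\le C(1+|z|)^\gamma .
\end{equation}

Fix $\ell\ge1$, and let $\bar v(x)$ be the mean of $v$ over $B_{5\ell}(x)$. This field is smooth, bounded and divergence free, so it has a global flow $X_t$ which preserves measure. For $x\in\R^3$ define
$$u_x(t,y)=\ell\big[v(X_{\ell^2t}(x)+\ell y)-\bar v(X_{\ell^2t}(x))\big].$$
Then $u_x$ has mean zero on $B_5$. Its curl is $\xi_x=\ell^2\om(X_{\ell^2t}(x)+\ell y)$, and
$$\partial_t\xi_x+(u_x\cdot\nabla)\xi_x-\Delta\xi_x-(\xi_x\cdot\nabla)u_x
=\ell^4\big[(v\cdot\nabla)\om-\Delta\om-(\om\cdot\nabla)v\big]=0 .$$
So Lemma \ref{l2} applies to $u_x$ unless $x$ lies in
$$\mathcal B=\{x:\|\nabla u_x\|_{L^{9/5}(Q_5)}>1\}.$$
Let $G(x)$ be the quantity $G$ associated with $u_x$. For each $(t,y)$ the map $x\mapsto X_{\ell^2t}(x)+\ell y$ preserves measure. Therefore, by Fubini's theorem and Lemma \ref{l2}, for $0<\kappa\le1$,
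\begin{align}
\big|\{|\nabla\om|>\kappa\ell^{-3}\}\big|
&=\frac1{|Q_1|}\int_{\R^3}\big|\{(t,y)\in Q_1:|\nabla\xi_x|>\kappa\}\big|\,dx\nonumber\\
&\le|\mathcal B|+C\int_{\R^3}\min\Big\{1,\frac{G(x)^2}{\kappa^2}\Big\}\,dx .\label{c3}
\end{align}

Define $c_0$ by $c_0^{9/5}|Q_5|=\frac12$. If $x\in\mathcal B$, the integral of $|\nabla u_x|^{9/5}$ over $Q_5\cap\{|\nabla u_x|>c_0\}$ exceeds $\frac12$. Integrating in $x$, and using $\nabla v\in L^{s,\infty}$ with $s>\frac95$, we obtain
$$|\mathcal B|\le C\int_{\{\ell^2|\nabla v|>c_0\}}(\ell^2|\nabla v|)^{\frac95}\,dx\le C\ell^{2s}.$$

For the other term in (\ref{c3}), the choice $A=\nabla u_x(t,0)$ gives
$$G(x)^{\frac65}\le C\ell^{\frac{12}5}\iint_{Q_5}\big|\nabla v(X_{\ell^2t}(x)+\ell y)-\nabla v(X_{\ell^2t}(x))\big|^{\frac65}\,dy\,dt .$$
Since $r>\frac65$, the space $L^{5r/6,\infty}$ is normable. Minkowski's inequality and (\ref{c2}) give $\|G\|_{L^{r,\infty}}\le C\ell^{2+\gamma}$. Since $r<2$, the last integral in (\ref{c3}) is then at most $C(\ell^{2+\gamma}/\kappa)^r$.

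We choose $\kappa=\ell^{2+\gamma-2s/r}$. By (\ref{rel}) this equals $\ell^{5-8s/3}$, which is at most $1$ because $s\ge\frac{15}8$. Now (\ref{c3}) becomes
$$\big|\{|\nabla\om|>\ell^{2-\frac{8s}3}\}\big|\le C\ell^{2s}\qquad\mbox{for all }\ell\ge1 .$$
Hence $(\nabla\om)^*(m)=O(m^{\frac1s-\frac43})$, and by (R) the same bound holds for $M\nabla\om$. Together with (\ref{c1}) and $s\le2$, this shows that the integrand of $\Lambda$ is $o(1/\tau)$. Thus $\Lambda(m)=o(\log m)$, and $v=0$ by Lemma \ref{l1}. $\square$

\bigskip
\noindent{\em Remark after the proof of Theorem \ref{t2}: } If we know only that $\nabla v\in L^2$, then (\ref{c3}) with $\kappa=1$ gives $\Delta v\in L^{4/3,\infty}$. This is the exponent familiar from the time dependent theory \cite{con,vy}. Theorem \ref{t1} needs the exponent $6/5$, and our argument does not close this gap.

\bigskip
\noindent{\bf Proof of Theorem \ref{t3} } Let $r=r_\gamma$ and $\frac1s=\frac1r-\frac\gamma3$. Then $s=\frac{3(5-\gamma)}{8-2\gamma}\in(\frac{15}8,2)$, and (\ref{rel}) holds. The second condition in (\ref{h2}) follows from (\ref{h3}), so it remains to check the first.

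By (\ref{h3}), $\|\om-\eta_\ell*\om\|_{L^r}\le\epsilon(\ell)\ell^\gamma$ for $\ell\ge1$, with a nonincreasing function $\epsilon(\ell)\to0$. The identity
$$\eta_\ell*\om-\eta_{2\ell}*\om=\eta_\ell*(\om-\eta_{2\ell}*\om)-\eta_{2\ell}*(\om-\eta_\ell*\om)$$
and H\"older's inequality bound its left side uniformly by $C\epsilon(\ell)\ell^{-3/s}$. Also $\|\eta_\ell*\om\|_{L^\infty}\le C\|v\|_{L^\infty}/\ell\to0$. Summing over the scales $2^j\ell$ gives $\|\eta_\ell*\om\|_{L^\infty}\le C\epsilon(\ell)\ell^{-3/s}$. Therefore
$$\om^*(\ell^3)\le\ell^{-\frac3r}\|\om-\eta_\ell*\om\|_{L^r}+\|\eta_\ell*\om\|_{L^\infty}\le C\epsilon(\ell)\ell^{-\frac3s}.$$
So $\om^*(m)=o(m^{-1/s})$, and Theorem \ref{t2} applies. $\square$

\bigskip
\noindent{\bf Proof of Theorem \ref{t4} } Let $H=-p-\frac12|v|^2$, so that $v\cdot\nabla H=-\Phi(v)\cdot v$. For $\varepsilon>0$ the set $D_\varepsilon=\{|H|>\varepsilon\}$ has finite measure, and hence $v\in L^1(D_\varepsilon)$. Choose a bounded $\beta\in C^1(\R)$ with $\beta=0$ on $[-\varepsilon,\varepsilon]$ and $\beta'>0$ elsewhere. Let $0\le\varphi\in C_0^\infty(\R^N)$ equal $1$ near the origin, and put $\varphi_R=\varphi(\cdot/R)$. Since $\Phi(v)\cdot v$ has one sign,
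$$\int\beta'(H)\,|\Phi(v)\cdot v|\,\varphi_R\,dx=\Big|\int\beta(H)\,v\cdot\nabla\varphi_R\,dx\Big|\le\frac CR\int_{D_\varepsilon}|v|\,dx\to0$$
as $R\to\infty$. Hence $v=0$ on every $D_\varepsilon$. It follows that $H=0$ on the open set $\{v\ne0\}$. On this set $\Phi(v)\cdot v=-v\cdot\nabla H=0$, so the set is empty. $\square$

\end{document}
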